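# Sharp screening and relaxation of pair correlations in a Coulomb plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velázquez and Winter proved decay estimates for the stationary pair correlation of a homogeneous plasma, and proved its stability for Schwartz potentials. For the Coulomb potential we improve both of their decay exponents by a full power, remove the $\epsilon$-loss, and show that the new exponents are optimal. We then settle the stability problem for the Coulomb potential. The collision flux converges to the Balescu–Lenard flux for every Penrose-stable Schwartz distribution. The correlation itself converges if and only if an explicit tail integral is finite. Under a mild tail condition we find the leading term of both errors.

## 1. Introduction

### 1.1 Setting

Let $f$ be a probability density on $\mathbb R^3$ with mean zero. Put $\phi(x)=1/(4\pi|x|)$ and $v_r=v_1-v_2$. As in [VW], we freeze $f$ and study Bogolyubov's equation for $g(t,x,v_1,v_2)$:

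$$
\begin{aligned}
\partial_tg+v_r\cdot\nabla_xg&-\nabla f(v_1)\cdot\nabla\phi*\!\int g(\cdot,w,v_2)\,dw+\nabla f(v_2)\cdot\nabla\phi*\!\int g(\cdot,v_1,w)\,dw\\
&=\nabla\phi\cdot(\nabla_{v_1}-\nabla_{v_2})\big(f(v_1)f(v_2)\big).
\end{aligned}
$$

The initial datum $g_0\in\mathcal S(\mathbb R^9)$ is real and satisfies $g_0(x,v_1,v_2)=g_0(-x,v_2,v_1)$.

Write $\hat g=\int e^{-ik\cdot x}g\,dx$, $\langle y\rangle=(1+|y|^2)^{1/2}$, and
$$\kappa=|k|,\quad \omega=k/\kappa,\quad V=\kappa^{-2},\quad \tau=\kappa t,\quad u=\omega\cdot v,\quad p=\omega\cdot\nabla f(v).$$
Subscripts $1,2$ denote evaluation at $v_1,v_2$, and $\delta=u_1-u_2$. The equation becomes
$$(\partial_\tau+i\delta)\hat g=i\Phi[H_\tau],\tag{1}$$
where
$$H_\tau(v)=V\Big(f(v)+\int\hat g(t,k,v,w)\,dw\Big),\qquad \Phi[H]=p_1\overline{H(v_2)}-p_2H(v_1).$$
For each $k\ne0$ this has a unique solution in $L^1(\mathbb R^6)$, because the integral terms are bounded operators. We will see that the solution is locally integrable and tempered in $k$. Its inverse Fourier transform is $g(t)$.

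Let $\mathcal C\psi(z)=\int\psi(y)(y-z)^{-1}dy$ for $\operatorname{Im}z>0$, with boundary values taken from above. Set
$$F(\omega,u)=\int_{\omega\cdot v=u}f,\qquad F'=\partial_uF,\qquad \alpha=\mathcal CF',\qquad R=\frac1{\kappa^2-\alpha},\qquad S=F|R|^2 .$$

**Standing hypothesis.** The density $f$ is $C^8$, and its derivatives of order at most 8 decay faster than any power. It satisfies the Penrose condition of [VW, Assumption 2.13]:
$$\alpha(\omega,u)\notin[0,\infty)\quad\text{for all }\omega\in S^2,\ u\in\mathbb R.\tag{P}$$

The stationary correlation of Lenard and Oberman–Williams [Le, OW], which is the one studied in [VW], is
$$\hat g_B=\frac{\kappa\,\Phi_B}{k\cdot v_r-i0},\qquad \Phi_B=\Phi[H_B],\qquad H_B=f\,\overline{R(u)}-p\,\overline{\mathcal CS(u)}.\tag{2}$$

The flux $\iint\nabla\phi\,g\,dx\,dv_2$ has the usual logarithmic divergence at large $k$. We therefore put
$$J_\Lambda(t,v)=(2\pi)^{-3}\int_{\kappa\le\Lambda}k\operatorname{Im}H_{\kappa t}(v)\,dk$$
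and prove estimates that are uniform in $\Lambda\ge1$. Define $J^B_\Lambda$ in the same way from $H_B$. Since $\operatorname{Im}H_B=\pi|R|^2(pF-fF')$, this is the Balescu–Lenard flux.

Throughout, $K$ is an arbitrary closed ball of velocities. We denote by $\rho$ the distance from $x$ to the ray $[0,\infty)v_r$. It is comparable to the quantity $|b|+d_-$ of [VW].

### 1.2 Previous results

The best screening estimate I know of is [VW, Theorems 2.21 and 3.1]. For $v_1,v_2\in K$ and $\epsilon>0$, it states that
$$|g_B|\le\frac{C_\epsilon}{|v_r|\,\rho\,\langle\rho\rangle^{\gamma-\epsilon}},\tag{3}$$
with $\gamma=1$ for Maxwellian-type tails and $\gamma=0$ for exponential tails. The authors suggest that exponential tails may produce no screening.

They also prove that $g(t)\to g_B$ in distributions and that the divergence of the flux converges [VW, Theorem 2.22]. That theorem requires a Schwartz potential and an analyticity assumption on $f$, and it gives no rate. The Coulomb case is left open.

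The later derivations of the Lenard–Balescu correction in [DS, D] concern smooth potentials on a torus. Related work treats Gaussian fluctuation fields [La] and the friction and diffusion coefficients of a tagged particle [NVW].

For the one-particle linearized Vlasov–Poisson equation, logarithmically slow damping was found in [GS]. The splitting into Langmuir waves and a rapidly damped part is proved in [BMM, HNR], and in [N] for non-analytic radial equilibria.

In the physics literature, an inverse-cube law for one moving test charge goes back to [MJS]. The difficulty that weakly damped waves pose for Bogolyubov's hypothesis is discussed in [RO].

### 1.3 New results

We will see that (P) forces $uF'<0<F$ for $|u|\ge u_*$, for some $u_*$. In this range define the *tail temperature*
$$\Theta(\omega,u)=-uF/F'>0 .$$
We use two conditions on it. The first is
$$\int_{S^2}\int_{u_*}^\infty\Theta(\omega,u)\,u^{-4}\,du\,d\omega<\infty.\tag{T}$$
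The second, for $0\le m<2$, is
$$|(u\partial_u)^i\nabla_\omega^l\Theta|\le C|u|^m\qquad(i+l\le5,\ |u|\ge u_*).\tag{S$_m$}$$
Clearly (S$_m$) implies (T).

**Theorem 1 (screening).** Under (S$_m$), for $v_1\ne v_2$ in $K$,
$$|g_B|\le\frac{C}{|v_r|\,\rho\,\langle\rho\rangle^{2}}+\frac{C}{\langle x\rangle^{3-m}}\le\frac{C'}{|v_r|\,\rho\,\langle\rho\rangle^{2-m}}.$$

The Maxwellian and exponential hypotheses of [VW] imply (S$_0$) and (S$_1$) respectively (see Section 2). So (3) holds with $\epsilon=0$, and with $\gamma=2$ and $\gamma=1$ in place of $1$ and $0$. In particular, exponential tails do screen.

**Theorem 2 (optimality).**

(a) Assume (T). If, for every pair $v_1\neq v_2$, $g_B=o(\rho^{-3})$ as $\rho\to\infty$, then $f$ is an isotropic Maxwellian.

(b) Assume (S$_m$) with $m>0$, and $\Theta\ge c|u|^m$. If $v_1\ne v_2$ and $\nabla f(v_1),\nabla f(v_2)$ are nonzero, then $g_B$ is not $o(\rho^{m-3})$.

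For a Maxwellian, $g_B$ is the classical Debye–Hückel correlation. Thus exponential screening characterizes thermal equilibrium.

**Theorem 3 (Coulomb stability).** Let $f\in\mathcal S(\mathbb R^3)$.

(a) As $t\to\infty$, $\sup_{\Lambda\ge1}\|J_\Lambda(t)-J_\Lambda^B\|_{C^1(K)}\to0$. No tail condition is needed.

(b) If (T) holds, then $g(t)-g_B\to0$ in $L^1_{\rm loc}(\mathbb R^9)$, and locally uniformly on $\{v_1\ne v_2\}$.

(c) If (T) fails, there is a test function whose pairing with $g(t)$ tends to $+\infty$ for every $g_0$.

For the rates, put $\theta(\omega)=\int(\omega\cdot v)^2f\,dv$ and $s_0=1+\int_{\mathbb R^9}g_0$.

**Theorem 4 (exact rates).** Let $f\in\mathcal S(\mathbb R^3)$, and suppose $\Theta=o(u^2)$ uniformly in $\omega$. For large $t$, let $\nu(t,\omega)$ be the largest solution of $t\nu F(\omega,\nu)=1$. Then, locally uniformly on $\{v_1\ne v_2\}$,
$$g(t)-g_B=\frac{s_0}{16\pi^3}\int_{S^2}\frac{p_1p_2}{\nu(t,\omega)}\,d\omega+o\Big(\int_{S^2}\frac{d\omega}{\nu(t,\omega)}\Big).$$
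Moreover, uniformly for $v\in K$ and $\Lambda\ge1$,
$$J_\Lambda(t)-J^B_\Lambda=\frac{s_0}{32\pi^3}\sqrt{\frac{\pi}{3t}}\,\sin\Big(2t+\frac\pi4\Big)\int_{S^2}\frac{\omega\,p}{\sqrt{\theta(\omega)}}\,d\omega+o(t^{-1/2}).$$

For the unit Maxwellian and $g_0=0$, the first formula reads
$$g(t)-g_B=\frac{\nabla f(v_1)\cdot\nabla f(v_2)+o(1)}{12\pi^2\sqrt{2\log t}}.$$

**Examples.** If $f>0$ is radial, then $F'=-2\pi uf(|u|)$. Hence $\operatorname{Im}\alpha\neq0$ for $u\ne0$ and $\alpha(0)<0$, so (P) holds. Also
$$\Theta(u)=f(|u|)^{-1}\int_{|u|}^\infty rf(r)\,dr .$$

- For $f=Ce^{-\langle v\rangle^s}$ with $0<s\le2$, we get $\Theta=s^{-1}\int_0^\infty(\langle u\rangle^s+y)^{2/s-1}e^{-y}dy$. So (S$_{2-s}$) holds and $\Theta\ge c|u|^{2-s}$.
- An anisotropic Gaussian satisfies (P) for the same reason and has $\Theta=\theta(\omega)$. It satisfies (S$_0$), and the decay $\rho^{-3}$ is optimal for it.
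- Let $f=C(e^{-2|v|^2}+\chi(|v|)e^{-|v|^2})$, where $\chi\ge0$ is smooth, 1-periodic, nonzero, and vanishes near the integers. Near large integers, $\Theta\ge ce^{2u^2-(u+1)^2}$, so (T) fails. Thus Penrose stability alone does not imply that correlations relax.

## 2. Preliminaries

The formula $\mathcal C\psi(z)=i\int_0^\infty e^{iz\tau}\hat\psi(\tau)d\tau$ shows that $\mathcal C\psi$ is continuous on $\operatorname{Im}z\ge0$ and bounded by $C\|\psi\|_{H^1}$. The operator $\mathcal C$ commutes with differentiation. For real $\psi$, $\operatorname{Im}\mathcal C\psi=\pi\psi$ on $\mathbb R$. Furthermore,
$$\mathcal C\psi(z)=-\sum_{i<n}z^{-i-1}\int y^i\psi\,dy+z^{-n}\,\mathcal C[y^n\psi](z).\tag{4}$$
The function $F$ is $C^8$ on $S^2\times\mathbb R$ with rapidly decreasing derivatives. Taking $n$ large in (4) gives, for $|z|\ge1$,
$$\alpha=z^{-2}(1+\alpha_1),\qquad \alpha_1=3\theta z^{-2}+O(|z|^{-3}),\qquad |(z\partial_z)^i\nabla_\omega^l\alpha_1|\le C|z|^{-2}\quad(i+l\le6).\tag{5}$$

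For large $|u|$ we have $\operatorname{Re}\alpha>0$, so (P) gives $F'\neq0$. Since $F\ge0$ tends to zero, this means $uF'<0<F$, as claimed.

Condition (P) extends to the upper half-plane. Indeed, for $V\ge0$ the function $1-V\alpha$ has no zero on $\mathbb R\cup\{\infty\}$. Its winding number is therefore independent of $V$, hence zero. So $\alpha$ omits $(0,\infty)$ in the half-plane, and being an open map it also omits $0$.

Assumptions 2.17 and 2.18 of [VW] require, among other things, that $F/F'$, respectively $F/(\kappa F')$, be bounded with six derivatives in $(\kappa,\omega)$ when evaluated at the large roots $u$ of $\kappa^2=\operatorname{Re}\alpha$. Substituting $\kappa=(\operatorname{Re}\alpha)^{1/2}$ and using (5) gives (S$_1$), respectively (S$_0$).

Write $a\prec_n w$ if $|(\kappa\partial_\kappa)^i\nabla^l_\omega a|\le Cw(\kappa)$ for $i+l\le n$.

**Lemma 5.** (a) If $a\prec_5\langle\kappa\rangle^{-2}$, then $\Gamma=\mathcal F^{-1}(i\kappa a)$ satisfies $|\Gamma|\le C|x|^{-2}\langle x\rangle^{-2}$, and
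$$\mathcal F^{-1}\frac{\kappa a}{k\cdot v_r-i0}=\int_0^\infty\Gamma(x-sv_r)\,ds=O\Big(\frac1{|v_r|\rho\langle\rho\rangle^2}\Big).$$

(b) If $a\prec_4\kappa^{-m}\langle\kappa\rangle^{-4}$ with $0\le m<2$, then $|\mathcal F^{-1}a|\le C\langle x\rangle^{m-3}$.

*Proof.* Suppose $a\prec_n w$ for one of these weights. Decompose dyadically and integrate by parts $n$ times on each shell. This gives
$$|\mathcal F^{-1}a(x)|\le C\sum_{\lambda\in2^{\mathbb Z}}\lambda^3w(\lambda)\langle\lambda x\rangle^{-n}.$$
Summing proves (b). With $w=\kappa\langle\kappa\rangle^{-2}$ and $n=5$ it proves the bound on $\Gamma$.

The identity in (a) follows by inserting $e^{-\epsilon s}$ and letting $\epsilon\downarrow0$. If $s_1\ge0$ minimizes $|x-sv_r|$ over $s\geq 0$, then $|x-sv_r|^2\ge\rho^2+|v_r|^2(s-s_1)^2$. Integrating in $s$ gives the last bound. ∎

From now on, $\kappa_0\in(0,1)$ is a small constant depending on $f$ and $K$.

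## 3. Proof of Theorem 1

The main point is that the contribution of the Langmuir resonance to $\Phi_B$ is exactly divisible by $\delta$. It is therefore not integrated along the ray.

Choose an even $\chi\in C_c^\infty(\{\frac14<|\xi|<4\})$ equal to 1 on $\frac12\le|\xi|\le2$. Choose a smooth $\chi_0$ equal to 1 on $[0,\kappa_0/2]$ and to 0 on $[\kappa_0,\infty)$. Both take values in $[0,1]$. Put $\varpi=\chi_0(\kappa)\chi(\kappa y)$. For small $\kappa_0$, its support lies in $|y|\ge2\max(u_*,\sup_K|v|)$.

Define $\Phi_0$ like $\Phi_B$, with $S$ replaced by $(1-\varpi)S$. By (2),
$$\Phi_B=\Phi_0+\delta\,p_1p_2L,\qquad L=\int\frac{\varpi S(y)\,dy}{(y-u_1)(y-u_2)}\ge0.\tag{6}$$

**The nonresonant part.** On the support of $1-\varpi$,
$$|\kappa^2-\alpha(y)|\ge c(\kappa^2+\langle y\rangle^{-2}).$$
For bounded $y$ this follows from (P) and compactness. For large $|y|$ it follows from (5), since either $\kappa\ge\kappa_0/2$ or $\kappa|y|\notin(\frac12,2)$.

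On that support, therefore, all derivatives of $R$ of order at most 6 in $(\log\kappa,\omega,y)$ are $O(\langle y\rangle^2\langle\kappa\rangle^{-2})$. The same derivatives of $(1-\varpi)S$ are $O(\langle\kappa\rangle^{-4}\langle y\rangle^{-N})$ for every $N$. The operator $\mathcal C$ costs one derivative, so
$$\Phi_0\prec_5\langle\kappa\rangle^{-2}.$$
Let $g^w$ and $\Gamma$ be the functions that Lemma 5(a) associates with $a=\Phi_0$, so that $g^w=\int_0^\infty\Gamma(x-sv_r)ds$. Then $g^w$ is bounded by the first term in Theorem 1.

**Integrability of $L$.** On the support of $\varpi$ we have $\kappa\asymp1/|y|$. Also
$$\int_0^\infty|R|^2\,2\kappa\,d\kappa\le\int_{\mathbb R}\frac{ds}{s^2+\pi^2F'^2}=\frac1{|F'|}.$$
Fubini's theorem gives $\int L\,dk\le C\iint_{|y|\ge u_*}\Theta\,y^{-4}dy\,d\omega$. Note that $\Theta(-\omega,-y)=\Theta(\omega,y)$. Thus, under (T) alone, (2) is well defined and
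$$g_B=g^w+g^L,\qquad g^L=\mathcal F^{-1}(p_1p_2L)\in C_0(\mathbb R^3).\tag{7}$$

**Derivatives of $L$.** Assume (S$_m$). Since $\operatorname{Im}R=\pi F'|R|^2$, we have $S=-\Theta\operatorname{Im}R/(\pi y)$. Substituting $y=\xi/\kappa$ gives
$$L=-\frac{\chi_0(\kappa)}\pi\operatorname{Im}I[\psi],\qquad I[\psi]=\int\frac{\psi}{D}\,d\xi,\tag{8}$$
where
$$\psi=\frac{\chi(\xi)\,\Theta(\omega,\xi/\kappa)}{\xi(\xi-k\cdot v_1)(\xi-k\cdot v_2)},\qquad D=1-\frac{1+\alpha_1(\omega,\xi/\kappa)}{\xi^2}.$$
Consider derivatives in $(\xi,\log\kappa,\omega)$ on $\frac14\le|\xi|\le4$. Those of $\psi$ up to order 5 are $O(\kappa^{-m})$. Those of $D$ up to order 6 are bounded. Moreover $|\partial_\xi\operatorname{Re}D|\ge c$ and $\operatorname{Im}D\ne0$.

Let $X$ be $\kappa\partial_\kappa$ or an angular derivative. Integration by parts gives
$$X\,I[\psi]=I\Big[X\psi-\partial_\xi\Big(\psi\frac{XD}{\partial_\xi D}\Big)\Big],\qquad I[\psi]=-\int\partial_\xi\Big(\frac{\psi}{\partial_\xi D}\Big)\log D\,d\xi .$$
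The principal logarithm is well defined. It is bounded in $L^1(d\xi)$ because $|\partial_\xi\operatorname{Re}D|\ge c$.

Apply the first identity up to four times, and then the second. This uses five derivatives of $\psi$ and six of $D$, and shows that $L\prec_4\kappa^{-m}$. Since $L=0$ for $\kappa\ge\kappa_0$, Lemma 5(b) gives $|g^L|\le C\langle x\rangle^{m-3}$. The second inequality of the theorem follows from $\rho\le|x|$. ∎

## 4. Proof of Theorem 2

**(a)** Fix $v_1\ne v_2$, and for $b\perp v_r$ put $W(b)=\int_{\mathbb R}\Gamma(b-sv_r)ds$. By (7), $g_B(b+sv_r)\to W(b)$ as $s\to+\infty$, and $\rho=|b|$ along this half-line. So the hypothesis gives $W=o(|b|^{-3})$.

Since $\Gamma\in L^1$, the two-dimensional Fourier transform of $W$ is $i\kappa\Phi_0/|v_r|$ restricted to $k\perp v_r$. On this plane $u_1=u_2$, and
$$\Phi_0=\Phi_B=p_1f_2R-f_1p_2\overline R-2\pi i\,p_1p_2F|R|^2 .$$
Let $\Phi^*(\omega)$ be this expression with $R$ replaced by $-1/\alpha$.

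As $\lambda\to\infty$, the Fourier transform of $\lambda^3W(\lambda b)$ tends in $\mathcal S'$ to $i\kappa\Phi^*/|v_r|$. The functions themselves tend to zero locally uniformly away from $b=0$. So the limit distribution is supported at the origin, and $\kappa\Phi^*$ is a polynomial. Being homogeneous of degree one, it is linear, hence odd. But
$$\operatorname{Im}\Phi^*=\pi|\alpha|^{-2}\big[(p_1f_2+f_1p_2)F'-2p_1p_2F\big]$$
is even in $\omega$. It therefore vanishes whenever $\omega\perp v_r$. Letting $v_2\to v_1=v$ perpendicularly to a given $\omega$, we obtain
$$p\,(fF'-pF)=0\qquad\text{for all }v,\omega .$$

On the nonempty open set $O=\{\nabla f\ne0\}$ we have $f>0$. Put $Y=\nabla\log f$ there. For $v\in O$ we have $p\neq0$ for a dense set of $\omega$. Hence $\omega\cdot Y(v)=(F'/F)(\omega,\omega\cdot v)$ for all $\omega$.

It follows that $Y(v)-Y(v')$ is a multiple of $v-v'$ for all $v,v'\in O$. The multiples agree on the three sides of any nondegenerate triangle. Since $O$ is open, they all agree, so $Y(v)=a-cv$ for some vector $a$ and scalar $c$.

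On the closure of a component of $O$ we thus have $f=Ce^{a\cdot v-c|v|^2/2}$ with $C>0$. A boundary point of the component must satisfy $a=cv$, so there is at most one. The closure is therefore $\mathbb R^3$, and $f$ is a Maxwellian.

**(b)** For small $\kappa$, $\operatorname{Re}D$ vanishes at some $\xi_0$ near 1. Put $\epsilon=|\operatorname{Im}D(\xi_0)|>0$. Since $\partial_\xi D$ is bounded, $|\operatorname{Im}D^{-1}|\ge c/\epsilon$ on an interval of length $c\epsilon$ around $\xi_0$. The integrand in (6) is nonnegative, so (8) gives $L\ge c\kappa^{-m}$.

Suppose that $g_B=o(\rho^{m-3})$. Since $g^w=O(\rho^{-3})$ and $m>0$, we have $\lambda^{3-m}g^L(\lambda x)\to0$ almost everywhere. These functions are dominated by $C|x|^{m-3}$, so they tend to zero in $\mathcal S'$.

Their Fourier transforms are $p_1p_2\lambda^{-m}L(k/\lambda)$. On a small ball where $p_1p_2\neq0$, these have a fixed sign and are bounded away from zero. This is a contradiction. ∎

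## 5. The linearized Vlasov flow

From now on $f$ is Schwartz, and $N$ is arbitrarily large. A quantity is called *regular* if it extends smoothly to $(\kappa,\omega,v)\in[0,\kappa_0]\times S^2\times K$. The same term is used with two velocities. The indices $j,l$ range over $\{+,-\}$, identified with $\pm1$.

Let $U_\tau$ be the flow of $\partial_\tau h=-iuh+iVp\int h\,dv$, and put $\varphi^\psi_\tau=V\int U_\tau\psi\,dv$. Then
$$U_\tau\psi=e^{-iu\tau}\Big(\psi+ip\int_0^\tau e^{ius}\varphi_s^\psi\,ds\Big).\tag{9}$$
Write $\tilde\varphi(z)=\int_0^\infty e^{iz\tau}\varphi_\tau\,d\tau$. Integrating (9) in $v$ and transforming gives
$$\tilde\varphi^\psi=-iRM_\psi,\qquad M_\psi(z)=\int\frac{\psi(v)\,dv}{\omega\cdot v-z}.\tag{10}$$
Put $\psi^{\rm out}=\psi+pR(u)M_\psi(u)$. Since $M_p=\alpha$, we have $(Vp)^{\rm out}=Rp$.

The next lemma is a version of the decomposition in [BMM, HNR, N]. The idea of locating the Langmuir poles through a smooth, non-analytic extension is taken from [N]. We give a full proof because we need uniform bounds without radial symmetry.

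**Lemma 6.** Let $\psi\in\mathcal S(\mathbb R^3)$. For $\kappa\ge\kappa_0$ we have $|\varphi_\tau^\psi|\le C\kappa^{-2}\langle\tau\rangle^{-N}$.

For $0<\kappa\le\kappa_0$ there are $z_\pm$ with $\eta_j:=-\operatorname{Im}z_j>0$ and
$$\kappa z_j=j\big(1+\tfrac32\theta\kappa^2\big)+\kappa^3\cdot(\text{regular})\tag{11}$$
such that, for $v\in K$,
$$\varphi^\psi_\tau=\sum_j\ell_j(\psi)e^{-iz_j\tau}+r_\tau,\qquad U_\tau\psi=p\sum_j\frac{\ell_j(\psi)e^{-iz_j\tau}}{u-z_j}+e^{-iu\tau}(\psi^{\rm out}+n_\tau).\tag{12}$$
Here $r_\tau$, $n_\tau$ and $\partial_\tau n_\tau$ are $O(\langle\tau\rangle^{-N})$ in $C^1(K)$, uniformly in $k$. The quantities $\kappa^2\ell_j(\psi)$ and $\psi^{\rm out}$ are regular, and $\kappa^2\ell_j(\psi)=\frac12\int\psi$ at $\kappa=0$. All bounds are controlled by Schwartz seminorms of $\psi$.

Formula (12), with the same bounds and regularity, also holds for $\psi=p/\kappa$.

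*Proof.* Let $\mathcal A$ be the algebra of functions holomorphic in $\operatorname{Im}z>0$ and smooth up to the boundary, including at $\infty$ in the coordinate $\zeta=1/z$. By (4), the functions $M_\psi$, $zM_\psi$ and $z^2\alpha$ lie in $\mathcal A$ and depend smoothly on $\omega$.

If $\Psi\in\mathcal A$ vanishes at infinity, then $\Psi=\tilde r$ with $r_\tau=O(\langle\tau\rangle^{-N})$, with constants controlled by seminorms of $\Psi$. To see this, subtract a multiple of $(z+i)^{-1}$ so that the remainder and all its derivatives are $O(\langle z\rangle^{-2})$, and apply Fourier inversion.

For $\kappa\ge\kappa_0$, the function $\kappa^2R=(1-V\alpha)^{-1}$ is bounded in $\mathcal A$ by compactness. This proves the first assertion.

*Poles.* On a small half-disc $\mathbb D_-=\{|\zeta|\le r,\ \operatorname{Im}\zeta\le0\}$, put
$$\beta=\zeta(1+\alpha_1)^{1/2}=\zeta+\tfrac32\theta\zeta^3+O(\zeta^4),\qquad q_\psi=-M_\psi/\beta .$$
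Then $\alpha=\beta^2$ and $q_\psi(0)=\int\psi$. Seeley's theorem [S] provides a continuous linear operator extending smooth functions from a half-plane to the plane. Using it after a fixed cutoff, extend $\beta$ and $q_\psi$ to the full disc.

Shrink $r$ so that the differential of $\beta$ is within $\frac12$ of the identity. Then $\zeta_j=\beta^{-1}(j\kappa)$ is smooth in $(\kappa,\omega)$, and $z_j=1/\zeta_j$ satisfies (11). Since $\alpha\ne\kappa^2$ on $\mathbb D_-$, we have $\operatorname{Im}\zeta_j>0$, that is, $\eta_j>0$.

*Division.* Let $\Psi$ be smooth on the disc and holomorphic inside $\mathbb D_-$. Put $h=\zeta-\zeta_j$, and define $Q_\Psi$ on $\mathbb D_-$ by
$$\Psi(\zeta)=\Psi(\zeta_j)+h\,\partial\Psi(\zeta_j)+h^2Q_\Psi(\zeta).$$
We claim that $Q_\Psi$ is bounded in $C^\infty(\mathbb D_-)$, uniformly in $k$.

Since $\bar\partial\Psi=0$ on $\mathbb D_-$, every derivative of $\bar\partial\Psi$ at $\zeta_j$ is bounded by any power of $\operatorname{Im}\zeta_j$. Also $\operatorname{Im}\zeta_j\le|h|$. Taylor's formula at $\zeta_j$ therefore shows that
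$$E=\Psi-\sum_{i\le N}\partial^i\Psi(\zeta_j)\frac{h^i}{i!}\quad\text{satisfies}\quad|\partial^nE|\le C|h|^{N+1-n}\ \text{ on }\mathbb D_-\quad(n\le N).$$
So the holomorphic function $E/h^2$ has $N-1$ bounded derivatives. It differs from $Q_\Psi$ by a polynomial with bounded coefficients, which proves the claim.

With $b=\Psi(\zeta_j)/\partial\beta(\zeta_j)$, it follows that
$$\frac{\Psi}{\beta-j\kappa}-\frac b{\zeta-\zeta_j}=\frac{\partial\Psi(\zeta_j)+hQ_\Psi-bQ_\beta}{\partial\beta(\zeta_j)+hQ_\beta}\tag{13}$$
is uniformly smooth on $\mathbb D_-$. Here the denominator is a difference quotient of $\beta$, so its modulus is at least $\frac12$.

*Conclusion.* Partial fractions give
$$RM_\psi=\frac12\sum_j\frac{q_\psi}{\beta-j\kappa},\qquad RM_{p/\kappa}=-\frac1\kappa-\frac12\sum_j\frac{j}{\beta-j\kappa}.$$
Accordingly, set
$$d_j=\frac{z_j^2}{2\,\partial\beta(\zeta_j)},\qquad \ell_j(\psi)=d_j\,q_\psi(\zeta_j),\qquad \ell_j(p/\kappa)=-j\,d_j.\tag{14}$$
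The quantity $2\kappa^2d_j$ is regular and equals 1 at $\kappa=0$.

Consider $\mathcal R=RM_\psi+\sum_j\ell_j(\psi)/(z-z_j)$, and note that
$$\frac1{\zeta-\zeta_j}=-z_j-\frac{z_j^2}{z-z_j}=\frac z{1-z\zeta_j}.$$
By (13), $\mathcal R$ is uniformly smooth on $\mathbb D_-$ up to an additive constant. The same holds on $\{|z|\le2/r,\ \operatorname{Im}z\ge0\}$. Indeed, there $R$ and $z/(1-z\zeta_j)$ are uniformly smooth, and $RM_{p/\kappa}=\kappa R-1/\kappa$. Since $\mathcal R(\infty)=0$, the function $\mathcal R$ is bounded in $\mathcal A$.

Now (10) gives the first formula in (12). Inserting it in (9) gives the second, with $n_\tau=-ip\int_\tau^\infty e^{ius}r_s\,ds$. ∎

We need two further facts about the poles. Put $w_j=1/\operatorname{Re}\zeta_j$ and $q_j=q_f(\zeta_j)$. Then $w_j^{-1}$ is regular, vanishes at $\kappa=0$, and has $\kappa$-derivative $j+O(\kappa)$. Also $\operatorname{Im}\zeta_j=(1+O(\kappa))\kappa^2\eta_j$.

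Apply the mean value theorem to $\beta$ and to $-\beta q_f$ on the segment from $\operatorname{Re}\zeta_j$ to $\zeta_j$. Their differentials are $I+O(\kappa)$ and $-I+O(\kappa)$. At the real endpoint, $\operatorname{Im}\beta^2=\pi F'(w_j)$ and $\operatorname{Im}(-\beta q_f)=\pi F(w_j)$. At the other endpoint, $\beta=j\kappa$. We obtain Landau's damping formula and a companion identity:
$$\eta_j=(1+O(\kappa))\frac{\pi|F'(w_j)|}{2\kappa^3},\qquad j\kappa\operatorname{Im}q_j=(1+O(\kappa))\kappa^2\eta_j-\pi F(w_j).\tag{15}$$

**Lemma 7.** Let $\mu$ be one of the phases $\kappa(z_j-\bar z_{-j})$, $k\cdot v-\kappa\bar z_j$, or $\kappa z_j-k\cdot v$. If $b$ is regular and $s\in\{0,1,2\}$, then for $t\geq 1$,
$$\Big|\int_{\kappa\le\kappa_0}\kappa^{-s}b\,e^{-it\mu}\,dk\Big|\le Ct^{(s-3)/2}.$$

*Proof.* We have $\operatorname{Im}\mu\le0$, and $\operatorname{Im}\mu\le-c$ for $\kappa_0/2\le\kappa\le\kappa_0$. So we may cut $b$ off smoothly near $\kappa=\kappa_0$.

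The function $\theta\kappa^2$ is a positive definite quadratic form in $k$. By (11), one of $\pm\operatorname{Re}\mu$ is uniformly convex on the ball, and $\nabla^2\mu$ and $\nabla^3\mu$ are bounded. If $k_1$ minimizes $|\nabla\operatorname{Re}\mu|$ on the ball, then $|\nabla\mu|\ge c|k-k_1|$.

Put $\Delta=\min(|k|,|k-k_1|)$ and $\epsilon=t^{-1/2}$. Smoothly removing the region $\Delta\le\epsilon$ costs $O(\epsilon^{3-s})$. On the rest, integrate by parts twice with the operator $|\nabla\mu|^{-2}\,\overline{\nabla\mu}\cdot\nabla$. The result is at most $Ct^{-2}\int_{\Delta\ge\epsilon}\Delta^{-s-4}dk\le Ct^{-2}\epsilon^{-s-1}$. ∎

## 6. Proof of Theorem 3

### 6.1 The marginal

**Proposition 8.** With errors measured in $C^1(K)$, we have $H_\tau-H_B=O(\kappa^{-4}\langle\tau\rangle^{-N})$ for $\kappa\ge\kappa_0$. For $\kappa\le\kappa_0$,
$$H_\tau-H_B=p\sum_{j,l}\frac{A_{jl}\,e^{-i(z_j-\bar z_l)\tau}}{u-z_j}+\sum_lB_l(v)\,e^{-i(u-\bar z_l)\tau}+O(\kappa^{-2}\langle\tau\rangle^{-N}).\tag{16}$$
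The matrix $A$ is Hermitian and independent of $v$. The quantities $\kappa^2B_l$ and $4\kappa^4A_{+-}$ are regular, and the latter equals $s_0$ at $\kappa=0$. Finally,
$$A_{jj}=\frac{s_0+O(\kappa)}{4\kappa^4}-a_j,\qquad a_j=\frac{\pi|d_j|^2F(w_j)}{\kappa^2\eta_j}=(1+O(\kappa))\frac{\Theta(w_j)}{2\kappa^2}.\tag{17}$$

*Proof.* Duhamel's formula for (1) is
$$\hat g=(U_\tau\otimes\overline{U_\tau})\hat g_0+iV\int_0^\tau\big(U_\sigma p\otimes\overline{U_\sigma f}-U_\sigma f\otimes\overline{U_\sigma p}\big)d\sigma.\tag{18}$$
Expand $\hat g_0=\sum c_{nn'}(k)\,h_n\otimes h_{n'}$ in real Hermite functions. The matrix $(c_{nn'})$ is Hermitian, and its entries decrease rapidly in $(n,n')$ in every Schwartz seminorm. The seminorms of $h_n$ grow polynomially. So the estimates of Lemma 6 can be summed.

With $\Pi_\tau[\psi,\psi']=U_\tau\psi\,\overline{\varphi^{\psi'}_\tau}$, formula (18) gives
$$H_\tau=Vf+\sum c_{nn'}\Pi_\tau[h_n,h_{n'}]+\frac i\kappa\int_0^\tau\big(\Pi_\sigma[p/\kappa,f]-\Pi_\sigma[f,p/\kappa]\big)d\sigma.\tag{19}$$

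*The limit.* For fixed $k$, each $\Pi_\tau$ decays rapidly, so $H_\tau$ has a limit $H_\infty$. By (9) and Plancherel's theorem,
$$\int_0^\infty\Pi_\sigma[\psi,\psi']\,d\sigma=\psi\,\overline{\tilde\varphi^{\psi'}(u)}-\frac p{2\pi}\int\frac{\tilde\varphi^\psi(y)\,\overline{\tilde\varphi^{\psi'}(y)}}{y-u+i0}\,dy .$$
Write $M=M_f$. Then $\tilde\varphi^{Vp}=-i(R-V)$, $\tilde\varphi^f=-iRM$ and $\operatorname{Im}M=\pi F$. Hence
$$H_\infty=f\overline R-Vp\,\overline{RM}-\frac{ip}{2\pi}\int\frac{-2\pi iS+VRM-V\overline{RM}}{y-u+i0}\,dy .$$
The function $RM$ lies in $\mathcal A$ and vanishes at infinity. By Cauchy's theorem, the $RM$ term in the integral contributes zero, and the $\overline{RM}$ term contributes $+Vp\,\overline{RM}(u)$. Thus $H_\infty=H_B$.

So $H_\tau-H_B$ is the right side of (19) with $Vf$ removed and $\int_0^\tau$ replaced by $-\int_\tau^\infty$. The bound for $\kappa\ge\kappa_0$ now follows from Lemma 6 and (9).

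*Small $\kappa$.* By (12), $U_\tau\psi=O(1/\kappa)$, and
$$
\begin{aligned}
\Pi_\tau[\psi,\psi']={}&p\sum_{j,l}\frac{\ell_j(\psi)\overline{\ell_l(\psi')}}{u-z_j}e^{-i(z_j-\bar z_l)\tau}\\
&+\sum_l\overline{\ell_l(\psi')}\,(\psi^{\rm out}+n_\tau)\,e^{-i(u-\bar z_l)\tau}+O(\kappa^{-1}\langle\tau\rangle^{-N}).
\end{aligned}
$$
A derivative in $v$ costs at most a factor $\langle\tau\rangle$, which the remainders absorb.

The terms coming from $g_0$ therefore have the form (16). Their contribution to $4\kappa^4A_{jl}$ is Hermitian, regular, and equal to $\int g_0$ at $\kappa=0$.

To the source terms we apply $-\frac i\kappa\int_\tau^\infty d\sigma$. The terms containing $\psi^{\rm out}$ acquire the regular factor $-1/(\kappa(u-\bar z_l))$ and contribute to $B_l$. The terms containing $n_\sigma$ acquire the same factor after one integration by parts, so they are $O(\kappa^{-2}\langle\tau\rangle^{-N})$. By (14), the contribution to $A_{jl}$ is
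$$d_j\bar d_l\,\frac{j\bar q_l-lq_j}{\kappa(z_j-\bar z_l)} .$$
This matrix is Hermitian. For $l=-j$ the fraction is regular and equals 1 at $\kappa=0$. For $l=j$ the fraction is $j\operatorname{Im}q_j/(\kappa\eta_j)$, and (15) gives (17). ∎

We call the terms of (16) *diagonal* ($j=l$), *off-diagonal* ($j\ne l$) and *mixed* (those with $B_l$).

### 6.2 The flux

Insert Proposition 8 in the definition of $J_\Lambda-J_\Lambda^B$.

- The remainder and the range $\kappa\ge\kappa_0$ contribute $O(t^{-2})$ in $C^1(K)$, uniformly in $\Lambda$.
- The off-diagonal terms contribute $O(t^{-1/2})$ in $C^1(K)$, by Lemma 7 with $s=2$.
- The mixed terms contribute $O(t^{-1})$ in $C^0(K)$, by Lemma 7 with $s=1$. A derivative in $v$ produces at worst a factor $tk$. So they contribute $O(t^{-1/2})$ in $C^1(K)$, by the case $s=0$.

For the diagonal terms, $A_{jj}$ is real and $\operatorname{Im}(u-z_j)^{-1}=-\eta_j|u-z_j|^{-2}$. Their contribution in $C^1(K)$ is therefore at most
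$$C\sum_j\int_{\kappa\le\kappa_0}\kappa^3|A_{jj}|\,\eta_j\,e^{-2\kappa\eta_jt}\,dk.\tag{20}$$
By (15) and (17), $|A_{jj}|\eta_j\le C\kappa^{-7}(F+|F'|)(w_j)$. This is bounded, because $|w_j|\asymp1/\kappa$. So (20) tends to zero by dominated convergence. This proves (a).

### 6.3 The correlation

Define
$$Z_\tau=-i\int_\tau^\infty e^{-i\delta(\tau-\sigma)}\,\Phi[H_\sigma-H_B]\,d\sigma .$$
For $\kappa\ge\kappa_0$ we have $Z_\tau=O(\kappa^{-4}\langle\tau\rangle^{-N})$. For $\kappa\le\kappa_0$, integrate (16), using that $A$ is Hermitian. This gives
$$
\begin{aligned}
Z_\tau={}&p_1p_2\sum_{j,l}\frac{A_{jl}\,e^{-i(z_j-\bar z_l)\tau}}{(u_1-z_j)(u_2-\bar z_l)}\\
&+\sum_l\Big(\frac{p_2B_l(v_1)}{u_2-\bar z_l}e^{-i(u_1-\bar z_l)\tau}+\frac{p_1\overline{B_l(v_2)}}{u_1-z_l}e^{-i(z_l-u_2)\tau}\Big)+O(\kappa^{-2}\langle\tau\rangle^{-N}).
\end{aligned}\tag{21}
$$

For $\delta\ne0$, integrating (1) gives
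$$\hat g=\Phi_B/\delta+e^{-i\delta\tau}\big(\hat g_0-Z_0-\Phi_B/\delta\big)+Z_\tau.\tag{22}$$
We compute the coefficient of $e^{-i\delta\tau}$ in a second way. Put
$$\hat g_0^{\rm out}=\sum c_{nn'}h_n^{\rm out}\otimes\overline{h_{n'}^{\rm out}},\qquad \Phi^{\rm out}=Rp\otimes\overline{f^{\rm out}}-f^{\rm out}\otimes\overline{Rp}.$$
For fixed $k$, the difference $U_\tau\psi-e^{-iu\tau}\psi^{\rm out}$ decays rapidly. So (18) gives
$$\hat g=\text{const}+e^{-i\delta\tau}(\hat g_0^{\rm out}-\Phi^{\rm out}/\delta)+o(1)\qquad(\tau\to\infty).$$
Comparing with (22), we find
$$\Phi^{\rm out}-\Phi_B=\delta\,(\hat g_0^{\rm out}-\hat g_0+Z_0).\tag{23}$$

The "out" quantities involve $R$ only at bounded real arguments. Hence $\Phi^{\rm out}\prec_5\langle\kappa\rangle^{-2}$ and $\hat g_0^{\rm out}\prec_4\langle\kappa\rangle^{-4}$. Define $G$ by
$$\hat G=\hat g_0^{\rm out}-\frac{\kappa\,\Phi^{\rm out}}{k\cdot v_r-i0}.$$
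Lemma 5 gives $|G|\le C|v_r|^{-1}\rho^{-1}\langle\rho\rangle^{-2}$.

Consequently $G(x-tv_r)=O(t^{-3})$ locally uniformly on $\{v_1\ne v_2\}$. It is also dominated, for all $t$, by the locally integrable function $C/(|v_r|\operatorname{dist}(x,\mathbb Rv_r))$. So it is bounded in $L^1_{\rm loc}$ and tends to zero there.

By (22) and (23),
$$\hat g(t)=\hat g_0+(e^{-itk\cdot v_r}-1)\hat G+Z_{\kappa t}-Z_0.\tag{24}$$
By (17) and (21), uniformly in $\tau$,
$$Z_\tau=-\mathbf 1_{\kappa\le\kappa_0}\sum_j\frac{p_1p_2\,a_j\,e^{-2\eta_j\tau}}{(u_1-z_j)(u_2-\bar z_j)}+O(\kappa^{-2}\langle\kappa\rangle^{-2}).\tag{25}$$
Since $a_j\eta_j$ is bounded, $Z_{\kappa t}-Z_0\in L^1(dk)$ for each $t$. So $g(t)$ is well defined, as asserted in Section 1.1. The change of variables $\kappa\mapsto w_j$ and (17) show that
$$\text{(T) holds}\iff\sum_j\int_{\kappa\le\kappa_0}\kappa^2a_j\,dk<\infty.\tag{26}$$

**Proof of (b).** By (25) and (26), $Z_\tau$ has an integrable majorant that does not depend on $\tau$ or on $v_1,v_2\in K$. In particular we may divide (23) by $\delta-i0$, which gives $\hat g_B=\hat g_0-Z_0-\hat G$. So (24) becomes
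$$g(t,x)-g_B(x)=G(x-tv_r)+(2\pi)^{-3}\int e^{ik\cdot x}Z_{\kappa t}\,dk.\tag{27}$$
The integral tends to zero uniformly, by dominated convergence. This proves (b).

**Proof of (c).** Choose real $\chi_i\in C_c^\infty(\mathbb R^3)$ with $\int\chi_i\nabla f=e_i$ for $i=1,2,3$. This is possible because no directional derivative of $f$ vanishes identically. Take $K$ to contain their supports. Choose a real even $\psi\in C_c^\infty$ with $\hat\psi\ge0$ and $\hat\psi(0)>0$.

Test $g(t)$ against $\psi(x)\sum_i\chi_i(v_1)\chi_i(v_2)$. By (24) and (25), the result is
$$O(1)+(2\pi)^{-3}\sum_j\int_{\kappa\le\kappa_0}\hat\psi\,a_j\,(1-e^{-2\kappa\eta_jt})\sum_i\Big|\int\frac{\chi_i\,p}{u-z_j}\,dv\Big|^2dk .$$
The sum over $i$ equals $\kappa^2(1+O(\kappa))$. If (T) fails, the integral tends to $+\infty$ by (26) and monotone convergence. ∎

## 7. Proof of Theorem 4

The hypothesis $\Theta=o(u^2)$ implies (T). By (17), it also gives $4\kappa^4A_{jj}\to s_0$ as $\kappa\to0$, uniformly in $\omega$.

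### 7.1 The flux

The integrand of (20) is now at most $C\kappa^{-2}\cdot\kappa\eta_je^{-2\kappa\eta_jt}\le C\kappa^{-2}/t$. So, up to $O(1/t)$, only the off-diagonal terms contribute.

By Lemma 7 with $s=1$, we may replace $A_{j,-j}/(u-z_j)$ by its leading term $-js_0/(4\kappa^3)$, again at a cost $O(1/t)$. Put $\mu=\kappa(z_+-\bar z_-)=2+3\theta\kappa^2+O(\kappa^3)$. Then
$$J_\Lambda-J_\Lambda^B=-\frac{s_0}{16\pi^3}\int_{S^2}\omega\,p\,\operatorname{Im}\int_0^{\kappa_0}e^{-it\mu}\,d\kappa\,d\omega+O(1/t).$$

Since $|\partial_\kappa\mu|\ge c\kappa$ and $\operatorname{Im}\mu\le0$, one integration by parts bounds the part $\kappa\ge\lambda t^{-1/2}$ of the inner integral by $C/(\lambda\sqrt t)$. On the remaining part substitute $\kappa=yt^{-1/2}$. Let $t\to\infty$ and then $\lambda\to\infty$. Fresnel's integral gives
$$\int_0^{\kappa_0}e^{-it\mu}d\kappa=\frac12\sqrt{\frac{\pi}{3\theta t}}\,e^{-i(2t+\pi/4)}+o(t^{-1/2}),$$
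uniformly in $\omega$. This proves the formula for the flux.

### 7.2 The correlation

Insert (21) in (27), with $x$ bounded. By Lemma 7 and the bounds on $G$ and on the remainders, everything except the diagonal terms is $O(t^{-1/2})$. Hence
$$g(t)-g_B=(2\pi)^{-3}\sum_j\int_{S^2}\int_0^{\kappa_0}\Big(\frac{s_0}4p_1p_2+E_j\Big)e^{-2\kappa\eta_jt}\,d\kappa\,d\omega+O(t^{-1/2}),\tag{28}$$
where $E_j$ is bounded, independent of $t$, and tends to zero uniformly as $\kappa\to0$.

For large $u>0$ put $P=uF$ and $Q=u^2/\Theta$. Then $Q\to\infty$ and $uP'/P=1-Q$. So $P$ is eventually strictly decreasing, $\nu$ is well defined by $tP(\nu)=1$, and $\nu\to\infty$ uniformly in $\omega$.

The rapid decay of $F$ gives $\nu\le Ct^{1/4}$. Thus errors of size $O(t^{-1/2})$ are $o(1/\nu)$. So is the contribution of any range $\kappa\ge\epsilon$, which is exponentially small.

We claim that, uniformly in $\omega$,
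$$\int_0^{\kappa_0}e^{-2\kappa\eta_+t}\,d\kappa=\frac{1+o(1)}{\nu(t,\omega)}.\tag{29}$$
Substitute $u=w_+$, so that $|d\kappa|=(1+O(1/u))\,u^{-2}du$. By (15),
$$\gamma(u):=2\kappa\eta_+\asymp u^2|F'|=QP .$$
It suffices to study $\int_\lambda^\infty e^{-t\gamma}u^{-2}du$, letting first $t\to\infty$ and then $\lambda\to\infty$. Put $Q_\lambda=\inf_{\omega,\,u\ge\lambda}Q$, and assume $Q_\lambda\ge2$.

For $\lambda\le u\le\nu$ we have $tP(u)\ge\nu/u$. This range therefore contributes at most
$$\int_\lambda^\nu e^{-cQ_\lambda\nu/u}\,\frac{du}{u^2}\le\frac{C}{Q_\lambda\,\nu}.$$
The range $u\ge\nu$ contributes at most $1/\nu$. Since $Q_\lambda\to\infty$, this proves the upper bound in (29).

For the lower bound, fix $\epsilon>0$. Then
$$\int_{(1+\epsilon)\nu}^\infty(1-e^{-t\gamma})\frac{du}{u^2}\le Ct\,F((1+\epsilon)\nu)\le\frac C\nu\cdot\frac{P((1+\epsilon)\nu)}{P(\nu)}=o(1/\nu),$$
because $uP'/P\to-\infty$. So the integral is at least $(1-o(1))/((1+\epsilon)\nu)$. This proves (29).

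The same argument for $j=-$ gives $1/\nu(t,-\omega)$. By (29), the terms $E_j$ in (28) contribute $o(\int\nu^{-1}d\omega)$. Since $p_1p_2$ is even in $\omega$, the two values of $j$ give equal main terms, and (28) yields the stated formula. ∎

## References

[BMM] J. Bedrossian, N. Masmoudi, C. Mouhot, *Linearized wave-damping structure of Vlasov–Poisson in $\mathbb R^3$*, arXiv:2007.08580.

[D] M. Duerinckx, *On the size of chaos via Glauber calculus in the classical mean-field dynamics*, Comm. Math. Phys. 382 (2021).

[DS] M. Duerinckx, L. Saint-Raymond, *Lenard–Balescu correction to mean-field theory*, arXiv:1911.10151.

[GS] R. Glassey, J. Schaeffer, *On time decay rates in Landau damping*, Comm. Partial Differential Equations 20 (1995), 647–676.

[HNR] D. Han-Kwan, T. T. Nguyen, F. Rousset, *On the linearized Vlasov–Poisson system on the whole space around stable homogeneous equilibria*, Comm. Math. Phys. 387 (2021).

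[La] C. Lancellotti, *Time-asymptotic evolution of spatially uniform Gaussian Vlasov fluctuation fields*, J. Stat. Phys. 163 (2016), 868–886.

[Le] A. Lenard, *On Bogoliubov's kinetic equation for a spatially homogeneous plasma*, Ann. Physics 10 (1960), 390–400.

[MJS] D. Montgomery, G. Joyce, R. Sugihara, *Inverse third power law for the shielding of test particles*, Plasma Phys. 10 (1968).

[N] T. T. Nguyen, *Landau damping and survival threshold*, arXiv:2305.08672.

[NVW] A. Nota, J. J. L. Velázquez, R. Winter, *Interacting particle systems with long range interactions: approximation by tagged particles in random fields*, arXiv:2103.09740.

[OW] C. Oberman, E. Williams, *Theory of fluctuations in plasma*, 1983.

[RO] A. Rogister, C. Oberman, *On the kinetic theory of stable and weakly unstable plasma. Part 1*, J. Plasma Phys. 2 (1968).

[S] R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964), 625–626.

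[VW] J. J. L. Velázquez, R. Winter, *The two-particle correlation function for systems with long-range interactions*, arXiv:1803.01163.
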